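\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Affine line bundles over surface singularities]
{On affine line bundles over punctured surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\cO}{\mathcal O}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{say}[thm]{}

\begin{document}

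\begin{abstract}
We determine which $\mathbb A^1$-bundles over the punctured spectrum of a
normal surface singularity of characteristic zero have affine total space.
Over a rational singularity, every non-trivial $\mathbb G_a$-torsor is affine.
This answers a question of Brenner. As applications, we characterize log
terminal surface singularities and compute the solid closure of parameter
ideals in dimension two. The proof does not pass through positive
characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $(R,\mathfrak m)$ be a two-dimensional excellent normal local domain
containing $\mathbb Q$. We put $X=\Spec R$ and $U=X\setminus\{\mathfrak m\}$.
The trivial $\mathbb G_a$-torsor $U\times\mathbb A^1$ is not an affine scheme,
but a non-trivial torsor can be. In \cite{brenner-a1}, Brenner constructed
non-trivial non-affine torsors over non-rational singularities. He asked
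whether the trivial torsor is the only non-affine one when the singularity is
rational (see the discussion following \cite[Theorem 6.8]{brenner-a1}).
We show that it is.

\begin{thm}[{cf.~Theorem \ref{rational}}]\label{thm1}
The singularity of $X$ is rational if and only if every non-trivial
$\mathbb G_a$-torsor over $U$ is affine.
\end{thm}

Hochster's results on solid closure in dimension two give the answer when $R$
is regular (cf.~\cite{hochster}; see also \cite{df}). For homogeneous classes
on cones over smooth curves, affineness is decided by the degree criterion of
\cite{brenner-proj}. We need neither a grading nor a restriction on the
singularity. In fact, we obtain a complete criterion for all
$\mathbb A^1$-bundles over $U$. Such a bundle $T_c$ is given by a Weil divisor
$L$ on $X$ and a class $c\in H^1(U,\cO_U(L))$, and $\mathbb G_a$-torsors are
the case $L=0$.

\begin{thm}[{cf.~Theorem \ref{main}}]\label{thm2}
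Let $\pi:Y\to X$ be a good resolution and let $\pi^*L$ be the numerical
pull-back of $L$. Then $T_c$ is affine if and only if $c$ does not belong to
the image of
$$
H^1(Y,\cO_Y(\lfloor\pi^*L\rfloor))\longrightarrow H^1(U,\cO_U(L)).
$$
\end{thm}

For $L=0$, the analogous statement modulo large primes follows from tight
closure theory (cf.~\cite{hochster}, \cite{hara}, and \cite{ms}). That does not
give Theorem \ref{thm1}, because affineness need not lift to characteristic
zero: there are vector bundle torsors which are affine modulo infinitely many
primes and are not affine in characteristic zero (cf.~\cite{bk}). We work on a
resolution instead. By a tie-breaking argument, we find one exceptional curve
over which the section at infinity is ample after a finite covering. We then
transfer a little of this positivity to the other exceptional curves.

When we allow all $L$ in Theorem \ref{thm1}, rational singularities are
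replaced by log terminal ones.

\begin{thm}[{cf.~Theorem \ref{lt}}]\label{thm3}
Assume that $R$ has a dualizing complex. Then $X$ is log terminal if and only
if every $\mathbb A^1$-bundle over $U$ without a section is affine.
\end{thm}

Theorem \ref{thm2} also computes Hochster's solid closure, denoted by $\star$,
for parameter ideals.

\begin{thm}[{cf.~Theorem \ref{solid}}]\label{thm4}
Assume that $R$ is complete. For every system of parameters $a,b$ of $R$, we have
$$
(a,b)^{\star}=\{h\in R\mid h\cdot H^0(Y,\omega_Y)\subset(a,b)\,\omega_R\}.
$$
Moreover, $(a,b)^\star=(a,b)$ if and only if $X$ has a rational singularity.
\end{thm}

The paper is arranged as follows. In Section \ref{sec2}, we fix the notation
and collect some lemmas on resolutions and on curves. Section \ref{sec3}
contains the positivity arguments. In Section \ref{sec4}, we prove the four
theorems above and discuss finite generation of the ring of functions on
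$T_c$. Section \ref{sec5} consists of comments on the hypotheses and a
question. In Section \ref{sec-app}, an appendix, we answer the companion
question of \cite{brenner-a1} on finite generation in positive characteristic.

The ring $R$ contains $\mathbb Q$ throughout Sections \ref{sec2},
\ref{sec3}, and \ref{sec4}. Its residue field $k$ need not be algebraically
closed.

\section{Preliminaries}\label{sec2}

\begin{notation}
For a $\mathbb Q$-divisor $W$, we write $W=W^+-W^-$, where $W^+$ and $W^-$ are
effective and have no common components. The symbols $\lfloor W\rfloor$,
$\lceil W\rceil$, and $\{W\}$ stand for the round-down, the round-up, and the
fractional part.

A {\em good resolution} is a projective birational morphism $\pi:Y\to X$ such
that $Y$ is regular and the reduced closed fiber $E=\sum E_i$ is a simple
normal crossing divisor. It exists by \cite{lipman2}; if $R$ is regular, we
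blow up the closed point. We fix one, and identify $Y\setminus E$ with $U$.
A $\mathbb Q$-divisor is {\em exceptional} if it is supported on $E$.

Intersection numbers are computed over $k$. The divisor $E$ is connected and
the matrix $(E_i\cdot E_j)$ is negative definite
(cf.~\cite[Lemma 14.1]{lipman1}). For a Weil divisor $L$ on $X$, the
{\em numerical pull-back} $\pi^*L$ is the unique $\mathbb Q$-divisor on $Y$
which agrees with $L$ on $U$ and satisfies $\pi^*L\cdot E_i=0$ for every $i$.
We say that $X$ has a {\em rational singularity} if $H^1(Y,\cO_Y)=0$.
\end{notation}

\begin{defn}[Affine line bundles]\label{torsor}
Let $\mathcal M$ be a line bundle on a scheme $V$. A class
$c\in H^1(V,\mathcal M)=\Ext^1(\mathcal M^{-1},\cO_V)$ defines an extension
$$
0\to\cO_V\to\mathcal E\to\mathcal M^{-1}\to0 .
$$
Let $P=\mathbb P(\mathcal E)=\Proj\Sym\mathcal E$. The section of $\mathcal E$
cuts out an effective Cartier divisor $D$ on $P$ with
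$\cO_P(D)\simeq\cO_P(1)$. We call $D$ the {\em section at infinity} and put
$T_c=P\setminus D$.

The scheme $T_c$ parametrizes the splittings of the extension. It is the
$\mathcal M$-torsor with class $c$, up to a sign which plays no role for us.
Its formation commutes with base change, and it has a section if and only if
$c=0$. Every Zariski locally trivial $\mathbb A^1$-bundle over a reduced scheme
arises in this way.
\end{defn}

We use the negativity lemma in the following form.

\begin{lem}\label{neg}
Let $W$ be an exceptional $\mathbb Q$-divisor.
\begin{itemize}
\item[(1)] If $W^+\ne0$, then $W\cdot C<0$ for some component $C$ of $W^+$.
\item[(2)] If $W\cdot E_i\le0$ for every $i$, then $W$ is effective.
\item[(3)] If moreover $W\neq0$, then $\Supp W=E$.
\end{itemize}
\end{lem}

\begin{proof}
We have $W\cdot W^+=(W^+)^2-W^-\cdot W^+<0$, which gives (1). Applying (1) to
$-W$, we get (2). If (3) failed, then by connectedness some
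$E_i\not\subset\Supp W$ would meet $\Supp W$, and $W\cdot E_i$ would be positive.
\end{proof}

Only negative definiteness is used in (1) and (2). Hence they hold on any
resolution of a two-dimensional excellent normal semi-local domain.

The next lemma is a version of Giraud's vanishing theorem (cf.~\cite{giraud}).

\begin{lem}\label{inj}
Let $L$ be a Weil divisor on $X$ and put $M=\lfloor\pi^*L\rfloor$. Then
$$
H^1(U,\cO_U(L))=\varinjlim_{Z}H^1(Y,\cO_Y(M+Z)),
$$
where $Z$ runs over the effective exceptional integral divisors. The
restriction map $H^1(Y,\cO_Y(M))\to H^1(U,\cO_U(L))$ is injective.
\end{lem}

\begin{proof}
The inclusion $j:U\to Y$ is an affine morphism, and
$j_*\cO_U(L)=\varinjlim\cO_Y(M+Z)$. This proves the first assertion.

Let $Z\ne0$. The positive part of $M+Z-\pi^*L=Z-\{\pi^*L\}$ has the same
support as $Z$. By Lemma \ref{neg} (1), there is a component $C$ of $Z$ with
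$(M+Z)\cdot C<0$. Then $H^0(C,\cO_C(M+Z))=0$, so that
$$
H^1(Y,\cO_Y(M+Z-C))\to H^1(Y,\cO_Y(M+Z))
$$
is injective. The second assertion follows by induction on $Z$.
\end{proof}

\begin{defn}\label{N}
We denote the image of $H^1(Y,\cO_Y(\lfloor\pi^*L\rfloor))$ in
$H^1(U,\cO_U(L))$ by $N(L)$. By Lemma \ref{inj}, we have
$N(0)\simeq H^1(Y,\cO_Y)$.
\end{defn}

We need only a weak form of the usual covering trick, in which the covering
may be singular.

\begin{lem}\label{cover}
Let $\Delta$ be a $\mathbb Q$-divisor on $Y$. There is a finite surjective
morphism $g:Y'\to Y$ from a normal integral scheme such that $g^*\{\Delta\}$
is an effective Cartier divisor.
\end{lem}

\begin{proof}
Take $n>0$ such that $n\{\Delta\}$ is integral, and choose local equations
$u_\alpha$ for it on a finite open covering of $Y$. Let $Y'$ be the
normalization of $Y$ in a finite extension of its function field which
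contains an $n$-th root $v_\alpha$ of each $u_\alpha$. It is finite over $Y$
by excellence. Since $Y'$ is normal, each $v_\alpha$ is regular over the
corresponding open set, and the ratios $v_\alpha/v_\beta$ are units over the
overlaps. They define the required divisor.
\end{proof}

The last two lemmas concern smooth projective irreducible curves over a field
of characteristic zero.

\begin{lem}\label{trace}
Let $h:C'\to C$ be a finite morphism of such curves and let $\mathcal L$ be a
line bundle on $C$. Let $\theta$ be an effective $\mathbb Q$-divisor on $C$
such that $\lfloor\theta\rfloor=0$ and $h^*\theta$ is integral. Then the
natural map
$$
H^1(C,\mathcal L)\to H^1(C',h^*\mathcal L\otimes\cO_{C'}(h^*\theta))
$$
is injective.
\end{lem}

\begin{proof}
Let $t$ be a uniformizer at a closed point $y\in C$, and let $f$ be a germ of
$h_*\cO_{C'}(h^*\theta)$ at $y$. The coefficient of $\theta$ at $y$ is less
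than one. So $tf$ is regular and vanishes at every point over $y$. Therefore
$t\Tr(f)=\Tr(tf)$ vanishes at $y$, that is, $\Tr(f)$ is regular at $y$. It
follows that $(\deg h)^{-1}\Tr$ splits the inclusion
$\cO_C\to h_*\cO_{C'}(h^*\theta)$. We tensor with $\mathcal L$ and take
cohomology.
\end{proof}

\begin{lem}[{cf.~\cite{gieseker}, \cite{hartshorne}}]\label{ample}
Let $0\to\cO_C\to\mathcal E\to\mathcal N\to0$ be an exact sequence on such a
curve $C$, where $\mathcal N$ is a line bundle.
\begin{itemize}
\item[(1)] If $\deg\mathcal N\ge0$, then $\mathcal E$ is nef.
\item[(2)] If $\deg\mathcal N>0$ and the sequence does not split, then
$\mathcal E$ is ample.
\end{itemize}
\end{lem}

\begin{proof}
After extending scalars from $H^0(C,\cO_C)$ to its algebraic closure, we may
assume that the ground field is algebraically closed. An extension of nef
bundles is nef, which gives (1).

By \cite[Theorem 2.4]{hartshorne}, a vector bundle on $C$ is ample if all its
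non-zero quotient bundles have positive degree. In (2), we have
$\deg\mathcal E>0$. Let $\mathcal E\to\mathcal Q$ be a quotient line bundle.
If the composite $\cO_C\to\mathcal Q$ is zero, then
$\mathcal Q\simeq\mathcal N$. Otherwise it is a non-zero section of
$\mathcal Q$, and this section has a zero because the sequence does not split.
In both cases $\deg\mathcal Q>0$.
\end{proof}

\section{Positivity of the section at infinity}\label{sec3}

In this section, $L$ is a Weil divisor on $X$ and $c\in H^1(U,\cO_U(L))$. Let
$M$ be an integral divisor on $Y$ which agrees with $L$ on $U$. We say that
$c$ {\em extends to $M$} if it is the restriction of a class in
$H^1(Y,\cO_Y(M))$.

The point of the following theorem is that the non-vanishing in (c) is
required on a single exceptional curve.

\begin{thm}\label{key}
Let $\Delta$ be a $\mathbb Q$-divisor on $Y$ which agrees with $L$ on $U$, let
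$E_0$ be a component of $E$, and let
$\widetilde c\in H^1(Y,\cO_Y(\lfloor\Delta\rfloor))$ be a class which
restricts to $c$. Assume that
\begin{itemize}
\item[(a)] $\Delta\cdot E_i\le0$ for every $i$, and $\Delta\cdot E_0<0$,
\item[(b)] the coefficient of $E_0$ in $\Delta$ is an integer, and
\item[(c)] the image of $\widetilde c$ in
$H^1(E_0,\cO_{E_0}(\lfloor\Delta\rfloor))$ is not zero.
\end{itemize}
Then $T_c$ is affine.
\end{thm}

\begin{proof}
We take $g:Y'\to Y$ as in Lemma \ref{cover} and put
$$
\mathcal M=g^*\cO_Y(\lfloor\Delta\rfloor)\otimes\cO_{Y'}(g^*\{\Delta\}).
$$
Let $c'\in H^1(Y',\mathcal M)$ be the image of $g^*\widetilde c$. Let
$\mathcal E$, $p:P=\mathbb P(\mathcal E)\to Y'$, and $D$ be attached to $c'$
as in Definition \ref{torsor}. We put $q=g\circ p$ and $U'=g^{-1}(U)$. Since
$\{\Delta\}$ is exceptional, we have
\begin{equation}\label{compl}
P\setminus(D\cup q^{-1}(E))\simeq T_c\times_UU'.
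\end{equation}
We will construct an effective ample divisor whose support is
$D\cup q^{-1}(E)$.

Let $C$ run over the normalizations of the irreducible components of
$g^{-1}(E)$. Each $C$ is finite over some $E_i$. We write $\mathcal E_C$ and
$\mathcal M_C$ for the pull-backs to $C$.

\begin{claim}\label{clA}
Every $\mathcal E_C$ is nef. If $C$ lies over $E_0$, then $\mathcal E_C$ is
ample.
\end{claim}

\begin{proof}[Proof of Claim \ref{clA}]
Let $h:C\to E_i$ be the induced morphism. Then
$$
\deg\mathcal M_C^{-1}=-(\deg h)(\Delta\cdot E_i).
$$
By (a), this number is non-negative, and it is positive when $E_i=E_0$. In
view of Lemma \ref{ample}, it remains to show that $c'$ pulls back to a
non-zero class on $C$ when $E_i=E_0$.

By (b), the curve $E_0$ is not a component of $\{\Delta\}$. So
$\theta=\{\Delta\}|_{E_0}$ is a well-defined effective $\mathbb Q$-divisor.
Since $E$ has simple normal crossings, $\lfloor\theta\rfloor=0$. The divisor
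$h^*\theta$ is the pull-back of the Cartier divisor $g^*\{\Delta\}$, and hence
it is integral. By construction, the pull-back of $c'$ to $C$ is the image of
$\widetilde c|_{E_0}$ under
$$
H^1(E_0,\cO_{E_0}(\lfloor\Delta\rfloor))\to
H^1(C,h^*\cO_{E_0}(\lfloor\Delta\rfloor)\otimes\cO_C(h^*\theta))
=H^1(C,\mathcal M_C).
$$
It is non-zero by (c) and Lemma \ref{trace}.
\end{proof}

\begin{claim}\label{clB}
There is an effective $\mathbb Q$-divisor $F$ on $Y$ with $\Supp F=E$ such
that $F\cdot E_i>0$ for every $E_i\ne E_0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clB}]
Define exceptional $\mathbb Q$-divisors $G$ and $Z$ by $G\cdot E_0=-1$,
$G\cdot E_i=0$ for $E_i\neq E_0$, and $Z\cdot E_i=-1$ for every $i$. By Lemma
\ref{neg}, every $E_i$ has a positive coefficient in $G$. Thus
$F=G-\varepsilon Z$ has the required properties for a small positive rational
number $\varepsilon$.
\end{proof}

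We put $H=D+\delta q^*F$, where $\delta$ is a positive rational number, and
consider the pull-back of $H$ to $\mathbb P(\mathcal E_C)$.

Suppose that $C$ does not lie over $E_0$. Then $D$ is nef and relatively ample
on $\mathbb P(\mathcal E_C)\to C$, and $F$ has positive degree on $C$. So
$D+\lambda q^*F$ is ample there for $\lambda\gg0$. Taking a convex combination
with $D$, we see that $H$ is ample there for every $\delta>0$.

Suppose that $C$ lies over $E_0$. Then $D$ is ample on
$\mathbb P(\mathcal E_C)$ by Claim \ref{clA}. Hence so is $H$ when $\delta$ is
small.

We fix a small $\delta$ which works for the finitely many curves $C$. The
disjoint union of the surfaces $\mathbb P(\mathcal E_C)$ is finite and
surjective over the closed fiber of $P\to X$. Therefore $H$ is ample on that
fiber. Since $P\to X$ is proper and $X$ is local, $H$ is ample on $P$ by
\cite[III, Th\'eor\`eme 4.7.1]{ega}.

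Now $P$ is proper over an affine scheme and $H$ is effective and ample, so
$P\setminus\Supp H$ is affine. By Claim \ref{clB} and \eqref{compl}, this
scheme is $T_c\times_UU'$. It is finite and surjective over $T_c$. Thus $T_c$
is affine by Chevalley's theorem \cite[II, Th\'eor\`eme 6.7.1]{ega}.
\end{proof}

We find the data for Theorem \ref{key} by the tie-breaking trick of the
minimal model theory (cf.~\cite[Chapter 3]{km}), applied to the poles of a
cohomology class.

\begin{lem}\label{tie}
If $c\notin N(L)$, then there are $\Delta$, $E_0$, and $\widetilde c$ which
satisfy the assumptions of Theorem {\em\ref{key}}.
\end{lem}

\begin{proof}
Let $Z$ be the exceptional $\mathbb Q$-divisor with $Z\cdot E_i=-1$ for every
$i$. It is effective with support $E$ by Lemma \ref{neg}. For a real number
$s\ge0$, we put
$$
M_s=\lfloor\pi^*L+sZ\rfloor .
$$
This is a non-decreasing right continuous step function of $s$, and its jumps
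form a discrete set of rational numbers. By assumption, $c$ does not extend to
$M_0$. By Lemma \ref{inj}, it extends to $M_s$ for $s\gg0$. Hence there is a
smallest $t$ such that $c$ extends to $M_t$, and $t$ is a positive rational
number.

Let $S$ be the sum of those $E_i$ whose coefficients in $\pi^*L+tZ$ are
integers. Then $M_s=M_t-S$ for $s$ slightly smaller than $t$. So $c$ does not
extend to $M_t-S$. Among the integral divisors $S'$ with $0\le S'\le S$ such
that $c$ extends to $M_t-S'$, we choose a maximal one. Then $S'\ne S$. Let
$E_0$ be a component of $S-S'$, and put
$$
\Delta=\pi^*L+tZ-\varepsilon S'
$$
for a small positive rational number $\varepsilon$. We have
$\Delta\cdot E_i=-t-\varepsilon S'\cdot E_i<0$ for every $i$, and the
coefficient of $E_0$ in $\Delta$ is an integer. This gives (a) and (b).

Since $\lfloor\Delta\rfloor=M_t-S'$, there is a class
$\widetilde c\in H^1(Y,\cO_Y(\lfloor\Delta\rfloor))$ which restricts to $c$.
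Consider the exact sequence
$$
H^1(Y,\cO_Y(\lfloor\Delta\rfloor-E_0))\to H^1(Y,\cO_Y(\lfloor\Delta\rfloor))
\to H^1(E_0,\cO_{E_0}(\lfloor\Delta\rfloor)).
$$
By the maximality of $S'$, the class $\widetilde c$ does not come from the
left term. This gives (c).
\end{proof}

For the remaining classes, the section at infinity is nef and has square zero
over every exceptional curve. This forces all functions on $T_c$ to extend
across the closed fiber.

\begin{thm}\label{nonaffine}
Assume that $c\in N(L)$ and put $B=H^0(T_c,\cO_{T_c})$. Then
$\mathfrak mB\ne B$. In particular, $T_c$ is not affine.
\end{thm}

\begin{proof}
We apply Lemma \ref{cover} to $\pi^*L$ and obtain $g:Y'\to Y$. The scheme
$U'=g^{-1}(U)$ is normal of dimension one, and hence regular. Let $V\to Y'$ be
a resolution which is an isomorphism over $U'$. Then $V$ is a resolution of
the spectrum of a normal semi-local domain which is finite over $R$. The
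complement $V\setminus U'$ is the support of the pull-back of $E$. Let $C_j$
be its components.

Let $\mathcal M$ be the pull-back of $\cO_{Y'}(g^*\pi^*L)$ to $V$. It has
degree zero on every $C_j$. Since $c$ extends to $\lfloor\pi^*L\rfloor$, its
pull-back to $U'$ extends to a class in $H^1(V,\mathcal M)$. Let $\mathcal E$,
$p:P\to V$, and $D$ be attached to this class, and put $S_j=p^{-1}(C_j)$. Then
$P$ is regular and
$$
P\setminus\Bigl(D\cup\bigcup_jS_j\Bigr)\simeq T_c\times_UU'.
$$
By Lemma \ref{ample} (1), applied on the normalization of $C_j$, the divisor
$D|_{S_j}$ is nef. Moreover, $D^2\cdot S_j=\deg\mathcal E|_{C_j}=0$.

Let $f$ be a non-zero element of $B$. We regard it as a rational function on
$P$ and write
$$
\ddiv(f)=\Gamma+nD+p^*W.
$$
Here $n\in\mathbb Z$, $W$ is a linear combination of the $C_j$, and $\Gamma$
is an effective divisor which contains neither $D$ nor any $S_j$. We restrict
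this relation to $S_j$ and intersect with $D$. We get
$$
0=\Gamma\cdot D\cdot S_j+W\cdot C_j .
$$
The first term is non-negative, since $\Gamma|_{S_j}$ is effective and
$D|_{S_j}$ is nef. Thus $W\cdot C_j\le0$ for every $j$, and $W$ is effective
by Lemma \ref{neg} (2). This means that $f$ is regular on $P\setminus D$.

The scheme $P\setminus D$ has points over the closed point of $X$. Evaluation
at one of them is a ring homomorphism from $B$ to a field which kills
$\mathfrak m$. So $\mathfrak mB\ne B$. On the other hand, $T_c$ has no points
over the closed point of $X$. Therefore $T_c\to\Spec B$ is not surjective, and
$T_c$ is not affine.
\end{proof}

\section{Rational and log terminal singularities}\label{sec4}

We can now state the affineness criterion.

\begin{thm}[Affineness criterion]\label{main}
Let $L$ be a Weil divisor on $X$ and let $c\in H^1(U,\cO_U(L))$. Then $T_c$ is
affine if and only if $c\notin N(L)$.
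\end{thm}

\begin{proof}
If $c\notin N(L)$, then $T_c$ is affine by Lemma \ref{tie} and Theorem
\ref{key}. The converse is Theorem \ref{nonaffine}.
\end{proof}

In particular, $N(L)$ does not depend on the resolution, and the classes with
non-affine total space form an $R$-module of finite length. The answer to
Brenner's question is the implication from (1) to (2) below. The implication
from (2) to (1) goes back to \cite{brenner-a1}.

\begin{thm}[Rational singularities]\label{rational}
The following conditions are equivalent.
\begin{itemize}
\item[(1)] $X$ has a rational singularity.
\item[(2)] Every non-trivial $\mathbb G_a$-torsor over $U$ is affine.
\item[(3)] For every unipotent algebraic group $G$ over a subfield of $R$,
every non-trivial $G$-torsor over $U$ is affine.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{main}, condition (2) means $N(0)=0$. By Lemma \ref{inj}, this
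is equivalent to (1). It is clear that (3) implies (2).

We deduce (3) from (2) by induction on $\dim G$. Let $T$ be a non-trivial
$G$-torsor. Then $G$ is non-trivial, and we can take a surjection
$G\to\mathbb G_a$ with kernel $G'$. If the $\mathbb G_a$-torsor $T/G'$ is
non-trivial, then it is affine. So is $T$, because $T\to T/G'$ is an affine
morphism. Otherwise $T\simeq T'\times^{G'}G$ for a $G'$-torsor $T'$. It is
non-trivial, and hence affine by induction. Since
$G\simeq G'\times\mathbb A^1$ as a scheme with a left $G'$-action,
$T\simeq T'\times\mathbb A^1$ is affine.
\end{proof}

The criterion globalizes at once.

\begin{cor}\label{global}
Let $S$ be a normal affine surface over a field of characteristic zero, and
let $\Sigma$ be a finite set of closed points at which $S$ has rational
singularities. A $\mathbb G_a$-torsor $T$ over $S\setminus\Sigma$ is affine if
and only if it is non-trivial on the punctured spectrum of $\cO_{S,x}$ for
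every $x\in\Sigma$.
\end{cor}

\begin{proof}
The scheme $T$ is affine if and only if $T\to S$ is an affine morphism. This
morphism is affine over $S\setminus\Sigma$. By
\cite[IV, Th\'eor\`eme 8.10.5]{ega}, it is affine over a neighborhood of
$x\in\Sigma$ if and only if $T\times_S\Spec\cO_{S,x}$ is affine. We apply
Theorem \ref{main}, where $N(0)=0$.
\end{proof}

For the next two theorems, we need the dual description of $N(L)$. When $R$
has a dualizing complex, we choose canonical divisors with $\pi_*K_Y=K_X$ and
put $\omega_R=H^0(X,\cO_X(K_X))$. Then
$I=H^1(U,\cO_U(K_X))=H^2_{\mathfrak m}(\omega_R)$ is an injective hull of $k$.

\begin{lem}\label{dual}
Assume that $R$ has a dualizing complex. Under the multiplication pairing
$$
H^1(U,\cO_U(L))\times H^0(X,\cO_X(K_X-L))\to I,
$$
the module $N(L)$ is the annihilator of
$H^0(Y,\cO_Y(K_Y-\lfloor\pi^*L\rfloor))$. In particular, $N(L)=0$ if and only
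if
$$
H^0(Y,\cO_Y(K_Y-\lfloor\pi^*L\rfloor))=H^0(X,\cO_X(K_X-L)).
$$
\end{lem}

\begin{proof}
Put $M=\lfloor\pi^*L\rfloor$. Then $N(L)$ is the kernel of the connecting map
$H^1(U,\cO_U(L))\to H^2_E(Y,\cO_Y(M))$. Local duality on $X$ and duality along
the closed fiber of $Y$ (cf.~\cite[p.~188]{lipman2}) identify this map with
the restriction map
$$
\Hom_R(H^0(X,\cO_X(K_X-L)),I)\to\Hom_R(H^0(Y,\cO_Y(K_Y-M)),I).
$$
Both assertions follow, since $\Hom_R(-,I)$ is exact and faithful.
\end{proof}

We say that $X$ is {\em log terminal} if all the coefficients of
$K_Y-\pi^*K_X$ are greater than $-1$. For complex surfaces, these are exactly
the quotient singularities (cf.~\cite[Chapter 4]{km}).

\begin{thm}[Log terminal singularities]\label{lt}
Assume that $R$ has a dualizing complex. The following conditions are
equivalent.
\begin{itemize}
\item[(1)] $X$ is log terminal.
\item[(2)] Every $\mathbb A^1$-bundle over $U$ without a section is affine.
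\item[(3)] Every non-trivial $\cO_U(K_X)$-torsor is affine.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{main}, condition (2) means that $N(L)=0$ for every $L$, and
(3) means that $N(K_X)=0$. So (2) implies (3).

Assume (3). By Lemma \ref{dual}, the constant function $1$ is a section of
$\cO_Y(K_Y-\lfloor\pi^*K_X\rfloor)$. Thus $\lceil K_Y-\pi^*K_X\rceil\ge0$,
which is (1).

Assume (1). Let $f$ be a non-zero element of $H^0(X,\cO_X(K_X-L))$. The
numerical pull-back of an effective divisor is effective by Lemma
\ref{neg} (2). Hence $\ddiv_Y(f)+\pi^*K_X-\pi^*L\ge0$, and
\begin{align*}
\ddiv_Y(f)+K_Y-\lfloor\pi^*L\rfloor
&=\lceil\ddiv_Y(f)+K_Y-\pi^*L\rceil\\
&\ge\lceil K_Y-\pi^*K_X\rceil\ge0 .
\end{align*}
By Lemma \ref{dual}, we get $N(L)=0$. This proves (2).
\end{proof}

We turn to solid closure. Assume that $R$ is complete. An $R$-algebra $A$ is
{\em solid} if $\Hom_R(A,R)\ne0$, or equivalently, if
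$H^2_{\mathfrak m}(A)\ne0$. An element $h\in R$ belongs to the
{\em solid closure} $(a,b)^\star$ if and only if the forcing algebra
$R[s,t]/(as+bt-h)$ is solid (cf.~\cite{hochster}). The translation into
torsors in the following proof is Brenner's (cf.~\cite{brenner-proj}).

\begin{thm}[Solid closure]\label{solid}
Assume that $R$ is complete, and let $a,b$ be a system of parameters. Then
$$
(a,b)^{\star}=\{h\in R\mid h\cdot H^0(Y,\omega_Y)\subset(a,b)\,\omega_R\}.
$$
Moreover, $(a,b)^\star=(a,b)$ if and only if $X$ has a rational singularity.
\end{thm}

\begin{proof}
Put $A=R[s,t]/(as+bt-h)$ and $T=\Spec A\times_XU$. The action
$(s,t)\mapsto(s+\lambda b,t-\lambda a)$ makes $T$ a $\mathbb G_a$-torsor over
$U$. By comparing the local sections $(h/a,0)$ and $(0,h/b)$, we see that its
class is the \v Cech class $[h/ab]$, up to sign.

We have $H^2_{\mathfrak m}(A)=H^1(T,\cO_T)$. This group vanishes if $T$ is
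affine. Conversely, assume that it vanishes. The Koszul sequence
$0\to\cO_T\to\cO_T^{\oplus2}\to\cO_T\to0$ of $a,b$ shows that $a$ and $b$
generate the unit ideal of $H^0(T,\cO_T)$. The open sets $\{a\ne0\}$ and
$\{b\ne0\}$ of $T$ are affine. So $T$ is affine. By Theorem \ref{main}, we
conclude that
\begin{equation}\label{star}
h\in(a,b)^\star\iff[h/ab]\in N(0).
\end{equation}
By Lemma \ref{dual}, the right hand side says that $[h\eta/ab]=0$ in
$H^2_{\mathfrak m}(\omega_R)$ for every $\eta\in H^0(Y,\omega_Y)$. Since $a,b$
is a regular sequence on $\omega_R$, this means $h\eta\in(a,b)\,\omega_R$. The
formula follows.

Since $R$ is Cohen--Macaulay, $h\mapsto[h/ab]$ identifies $R/(a,b)$ with the
submodule of $H^2_{\mathfrak m}(R)$ killed by $(a,b)$. Every non-zero
submodule of $H^2_{\mathfrak m}(R)$ contains a non-zero element killed by
$\mathfrak m$. Hence \eqref{star} shows that $(a,b)^\star=(a,b)$ if and only
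if $N(0)=0$.
\end{proof}

\begin{ex}[Cusps]\label{cusp}
Let $R=\mathbb C[[u,v,w]]/(uvw+u^4+v^4+w^4)$. This is a cusp singularity. It
is not weighted homogeneous, it is Gorenstein, and
$\dim_{\mathbb C}H^1(Y,\cO_Y)=1$. So $N(0)$ is the socle of
$H^2_{\mathfrak m}(R)$. Up to scaling the class, there is exactly one
non-trivial non-affine $\mathbb G_a$-torsor over $U$. For every system of
parameters $a,b$, we have $(a,b)^\star=(a,b):\mathfrak m$.
\end{ex}

Brenner observed that non-affine torsors give rings which are not finitely
generated (cf.~\cite{brenner-a1}). With Theorem \ref{main}, we can say exactly
when this happens.

\begin{cor}\label{fg}
Let $c$ be a non-zero class in $H^1(U,\cO_U(L))$. The $R$-algebra
$B=H^0(T_c,\cO_{T_c})$ is finitely generated if and only if $c\notin N(L)$.
\end{cor}

\begin{proof}
If $c\notin N(L)$, then $T_c$ is an affine scheme of finite type over $R$. So
$B$ is finitely generated.

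Assume that $c\in N(L)$ and that $B$ is finitely generated. The ring $B$ is a
normal domain. Since $T_c\to U$ is an affine morphism, we have
$T_c\simeq\Spec B\times_XU$. No prime $\mathfrak p$ of height one contains
$\mathfrak mB$, for otherwise an element of $(B:\mathfrak p)\setminus B$ would
be regular on $T_c$.

By Theorem \ref{nonaffine}, there is a maximal ideal
$\mathfrak n\supset\mathfrak mB$. Its residue field is finite over $k$. Put
$d=\dim B_{\mathfrak n}/\mathfrak mB_{\mathfrak n}$. Then
$\dim B_{\mathfrak n}\ge d+2$. We divide $B_{\mathfrak n}$ by $d$ elements
which lift a system of parameters of
$B_{\mathfrak n}/\mathfrak mB_{\mathfrak n}$, and take the completion. The
result is a finite $\widehat R$-algebra of dimension at least two. So it has a
two-dimensional quotient domain $A$, which is a finite extension of the normal
domain $\widehat R$. The normalized trace splits $\widehat R\to A$. Therefore
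$$
H^1(U,\cO_U(L))\to H^1(U,\cO_U(L))\otimes_RA
$$
is injective.

We can compute these groups by covering $U$ with two principal affine open
sets. This shows that the above map is the pull-back to $\Spec A\times_XU$.
The homomorphism $B\to A$ gives a section of $T_c$ over that scheme. Thus $c$
is mapped to zero, a contradiction.
\end{proof}

\section{Comments and Questions}\label{sec5}

We discuss the hypotheses of our theorems one at a time.

\begin{say}[The characteristic]
In the proof of Theorem \ref{main}, the characteristic enters only through
Lemma \ref{trace} and Lemma \ref{ample} (2). Theorem \ref{rational} fails in
positive characteristic.
\end{say}

\begin{ex}
Let $k$ be an algebraically closed field of characteristic two and let
$R=k[[u,v,w]]/(u^2+v^3+w^5)$. This is a rational double point. The class
$c=[u/vw]$ is non-zero, since $u\notin(v,w)$. Its Frobenius pull-back is
$$
\left[\frac{u^2}{v^2w^2}\right]=\left[\frac{v}{w^2}+\frac{w^3}{v^2}\right]=0 .
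$$
So the non-affine scheme $U\times\mathbb A^1$ is finite over $T_c$, and $T_c$
is not affine.
\end{ex}

\begin{say}[Tight closure]
Let $R$ be the local ring of a normal complex surface at a closed point. By
\cite{hara} and \cite{ms}, the submodule $H^1(Y,\cO_Y)$ of
$H^2_{\mathfrak m}(R)$ reduces to the tight closure of zero modulo large
primes. Thus \eqref{star} says that the solid closure of a parameter ideal is
the one predicted by tight closure. For ideals with more generators, the tight
closure can depend on the prime (cf.~\cite{bk}).
\end{say}

\begin{say}[The dimension]
The last assertion of Theorem \ref{solid} is special to surfaces. By Roberts'
computation \cite{roberts}, the element $u^2v^2w^2$ belongs to the solid
closure of $(u^3,v^3,w^3)$ in the regular ring $\mathbb C[[u,v,w]]$.
\end{say}

\begin{say}[Mixed characteristic]
The proof of Theorem \ref{nonaffine} works for every two-dimensional excellent
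normal local domain. So the classes in $N(L)$ never give affine total spaces.
Under what condition on the residue characteristic are they the only such
classes in mixed characteristic? Our argument does not decide this.
\end{say}

\section{Appendix}\label{sec-app}

Along with the question treated above, Brenner asked whether the non-trivial
non-affine torsors in positive characteristic have finitely generated rings of
functions (cf.~\cite{brenner-a1}). In contrast to Corollary \ref{fg}, they do.
This follows quickly from two theorems on tight closure, which we denote by
$*$. The argument is independent of Section \ref{sec3}.

\begin{thm}[{\cite{hochster}}]\label{hoch}
In a complete local domain of positive characteristic, solid closure coincides
with tight closure.
\end{thm}

\begin{thm}[{\cite{smith}}]\label{smith}
Let $R$ be an excellent local domain of positive characteristic and let $J$ be
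an ideal generated by a system of parameters. If $h\in J^*$, then $h\in JR'$
for some module-finite extension domain $R'$ of $R$.
\end{thm}

\begin{thm}\label{charp}
Let $R$ be a two-dimensional excellent normal local domain of positive
characteristic, and let $T$ be a $\mathbb G_a$-torsor over its punctured
spectrum $U$. Then $B=H^0(T,\cO_T)$ is a finitely generated $R$-algebra.
\end{thm}

\begin{proof}
We may assume that $T$ is not affine. We write its class as $[h/ab]$, where
$a,b$ is a system of parameters. By faithfully flat descent, the base change
of $T$ to $\widehat R$ is not affine. The beginning of the proof of Theorem
\ref{solid}, which is valid in any characteristic, shows that
$h\in((a,b)\widehat R)^\star$. By Theorem \ref{hoch}, we have
$h\in((a,b)\widehat R)^*$. Since $R$ has a completely stable test element
(cf.~\cite[Theorem 6.1]{hh}), it follows that $h\in(a,b)^*$.

By Theorem \ref{smith}, we have $h\in(a,b)R'$ for a module-finite extension
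domain $R'$, which we may take to be normal. Put $U'=\Spec R'\times_{\Spec R}U$
and $T'=T\times_UU'$. Then $T'\simeq U'\times\mathbb A^1$, so that
$H^0(T',\cO_{T'})=R'[t]$.

The morphism $U'\to U$ is finite and locally free, because $U$ is regular of
dimension one. Hence so is $T'\to T$. Every function on $T'$ satisfies its
characteristic polynomial, whose coefficients lie in $B$. Thus the finitely
generated $R$-algebra $R'[t]$ is integral over its subalgebra $B$. By the
Artin--Tate lemma, $B$ is finitely generated over $R$.
\end{proof}

\end{document}
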